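\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tq}{\ge_T}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PFA}{\mathrm{PFA}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Martin's Axiom and the Five Cofinal Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Todorcevic's classification of the directed sets of size at most $\aleph_1$ into five Tukey types does not follow from Martin's Axiom. In fact each of (a) Martin's Axiom with arbitrarily large continuum, (b) Martin's Axiom with the Open Coloring Axiom, and (c) the Proper Forcing Axiom for posets of size $\aleph_1$, is consistent with $(\mathcal{P}(\omega_1),\subseteq)$ embedding in the Tukey order on these directed sets. There are then $2^{\aleph_1}$ types, the largest possible number.

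In contrast, the forcing axiom for posets of the form $\sigma$-closed $*$ ccc does imply the classification.

The types constructed are realized by points of compact spaces which are locally metrizable everywhere else, and by topological groups.
\end{abstract}

\section{Introduction}

The \emph{cofinal type} of a directed set is its class under Tukey equivalence \cite{Tukey}. Feng and Gartside \cite{FG} showed that every cofinal type is that of the compact subsets of a locally compact space, of the neighborhoods of a point in a compact space, and of the neighborhoods of the identity in a topological group. They also showed that totally bounded uniformities `reject' all types other than the $[\kappa]^{<\omega}$. So classifying the points of character $\aleph_1$ in compact spaces, or in groups, by their neighborhood filters is the same problem as classifying the directed sets of cofinality $\aleph_1$.

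That problem goes back to Tukey and Isbell \cite{Isbell}, and its answer depends on set theory. Todorcevic \cite{Tod85} proved that the Proper Forcing Axiom, $\PFA$, implies
\begin{quote}
$(\bigstar)$\quad every directed set of size at most $\aleph_1$ is Tukey equivalent to one of $1$, $\omega$, $\omega_1$, $\omega\times\omega_1$ and $[\omega_1]^{<\omega}$.
\end{quote}
He also proved that the Continuum Hypothesis (CH) gives $2^{\aleph_1}$ types. Raghavan and Todorcevic \cite{RT} showed that, assuming the P-ideal dichotomy, $(\bigstar)$ holds exactly when two cardinal invariants of the continuum, $\mathfrak{b}$ and $\mathrm{cof}(\mathcal{F}_\sigma)$, exceed $\aleph_1$. These obstructions to $(\bigstar)$ all disappear under $\MA_{\aleph_1}$. It is natural, then, to ask whether Martin's Axiom is enough for the classification.

We show that it is not. Our main result, Theorem~\ref{th:main}, gives models of $\MA+\neg\mathrm{CH}$ containing directed sets $P_A$ of size at most $\aleph_1$, one for each $A\subseteq\omega_1$, such that $P_{A'}\tq P_A$ if and only if $A\subseteq A'$. The models can have arbitrarily large continuum. Alternatively they can satisfy the Open Coloring Axiom (OCA), or $\PFA(\omega_1)$, which is $\PFA$ restricted to posets of size $\aleph_1$. The source of the $P_A$ is a generic Kurepa family of discrete subsets of $\omega_1$.

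In the other direction, Theorem~\ref{th:five} says that one $\sigma$-closed step is all that Martin's Axiom lacks: $(\bigstar)$ follows from the forcing axiom for $\sigma$-closed $*$ ccc posets. The proof needs no side conditions. Open problems are collected in Section~\ref{ssec:VP}. In particular we do not settle the corresponding problem at $\aleph_2$, which is studied in \cite{KT, Shalev}. The last section gives the topological consequences.

Several ideas are borrowed. Separating cofinal types by stationary sets is due to Todorcevic \cite{Tod85}. Our forcing is a variant of Stewart's forcing for adding a Kurepa tree (see \cite{Jech}). The plan of building an object which survives all ccc forcing follows Szentmikl\'{o}ssy's proof that Martin's Axiom is consistent with an S-space \cite{Sz}. Further credit is given in Section~\ref{ssec:ccc}.

\section{Representing Stationary Sets}

\subsection{Directed Sets from Discrete Sets}

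Let $P$ and $Q$ be directed sets. A map $\psi:Q\to P$ is a \emph{Tukey map} if the preimage of each bounded set is bounded. We write $P\tq Q$ if there is such a map, and $P=_T Q$ if also $Q\tq P$. An order-preserving map from $P$ onto a cofinal subset of $Q$ shows that $P\tq Q$. We say $P$ has \emph{calibre $(\omega_1,\omega)$} if each uncountable subset has an infinite bounded subset. This holds if and only if $P\not\tq[\omega_1]^{<\omega}$. Hence a directed set of size $\aleph_1$ which fails to have this calibre is Tukey equivalent to $[\omega_1]^{<\omega}$. (See \cite{FG, Tod85} for these facts.)

Give $\omega_1$ the order topology. Thus $t\subseteq\omega_1$ is \emph{discrete} if no nonzero $\gamma\in t$ equals $\sup(t\cap\gamma)$.

\begin{lemma}\label{l:disc}
Every stationary $S\subseteq\omega_1$ has a countable subset which is not covered by finitely many discrete sets.
\end{lemma}
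\begin{proof}
Put $S^0=S$, and let $S^{k+1}$ be the set of non-isolated points of $S^k$. Each $S^k$ is stationary. We claim that if $\beta<\gamma\in S^k$, then $S\cap(\beta,\gamma]$ is not covered by $k$ discrete sets.

For $k=0$ this is clear. Suppose $\gamma\in S^{k+1}$ and $k+1$ discrete sets cover $S\cap(\beta,\gamma]$. One of them contains $\gamma$, and so misses $(\beta',\gamma)$ for some $\beta'\in[\beta,\gamma)$. Pick $\gamma'\in S^k\cap(\beta',\gamma)$. The other $k$ sets cover $S\cap(\beta',\gamma']$, contrary to the inductive hypothesis.

Now pick a nonzero $\gamma_k\in S^k$ for each $k$. The set $\bigcup_k S\cap(0,\gamma_k]$ is as required.
\end{proof}

Let $\T$ be a family of $\aleph_1$ many countable discrete subsets of $\omega_1$ which contains the empty set and all singletons. Write $\T^*$ for the family of finite unions of members of $\T$. For $E\subseteq\omega_1$ define
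\[ P(E)=\{a\cap E : a\in\T^*\}, \]
ordered by inclusion. This is a directed set of size at most $\aleph_1$.

Call $B\subseteq\omega_1$ a \emph{branch} of $\T$ if $B\cap\alpha\in\T$ for every $\alpha<\omega_1$. We say that $\T$ \emph{captures} $S\subseteq\omega_1$ if for every sequence $\langle a_\gamma:\gamma\in S\rangle$ in $\T^*$ there are finitely many branches $B_1,\dots,B_n$ such that
\[ \{\gamma\in S : a_\gamma\setminus\{\gamma\}\subseteq B_1\cup\dots\cup B_n\} \]
is stationary. The point $\gamma$ has to be left out here, because finitely many branches never cover a stationary set. This is what allows $P(E)$ to detect $E$.

\begin{theorem}\label{th:embed}
Let $\{S_i:i<\omega_1\}$ be pairwise disjoint stationary sets, each captured by $\T$. For $A\subseteq\omega_1$ put $E_A=\bigcup_{i\in A}S_i$ and $P_A=P(E_A)$. Then $P_{A'}\tq P_A$ if and only if $A\subseteq A'$.
\end{theorem}
\begin{proof}
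If $A\subseteq A'$, then intersecting with $E_A$ is an order-preserving map of $P_{A'}$ onto $P_A$.

Suppose, for a contradiction, that $i\in A\setminus A'$ and $\psi:P_A\to P_{A'}$ is a Tukey map. For $\gamma\in S_i$ we have $\{\gamma\}\in P_A$, so we can write $\psi(\{\gamma\})=a_\gamma\cap E_{A'}$ with $a_\gamma\in\T^*$. Since $\gamma\notin E_{A'}$, this set is contained in $a_\gamma\setminus\{\gamma\}$. As $\T$ captures $S_i$, there are a stationary $S\subseteq S_i$ and a finite union of branches, $B$, such that $\psi(\{\gamma\})\subseteq B$ for all $\gamma\in S$.

Take a countable $c\subseteq S$ as in Lemma~\ref{l:disc}. Choose $\alpha<\omega_1$ with $a_\gamma\subseteq\alpha$ for every $\gamma\in c$. Then $B\cap\alpha\cap E_{A'}$ belongs to $P_{A'}$ and bounds $\{\psi(\{\gamma\}):\gamma\in c\}$. Since $\psi$ is Tukey, $c$ is contained in a member of $P_A$. But every member of $P_A$ is a finite union of discrete sets.
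\end{proof}

\subsection{A Generic Kurepa Family}\label{ssec:forcing}

Assume CH in the ground model $V$. For $s,t\subseteq\omega_1$ and $\gamma<\omega_1$, define the \emph{splice}
\[ s*_\gamma t=(s\cap\gamma)\cup\bigl(t\setminus(\gamma+1)\bigr). \]
Since $\gamma$ is omitted, a splice of discrete sets is discrete. Note that $s*_\gamma\emptyset=s\cap\gamma$, and that
\begin{equation}\label{eq:splice}
(s*_\gamma t)\cap\alpha=(s\cap\alpha)*_\gamma(t\cap\alpha).
\end{equation}

Let $\PP$ be the set of all $p=(\alpha_p,T_p,b_p)$ such that:

(i) $\alpha_p<\omega_1$;

(ii) $T_p$ is a countable family of discrete subsets of $\alpha_p$, closed under splices, which contains $\emptyset$ and $\{\gamma\}$ for every $\gamma<\alpha_p$;

(iii) $b_p$ maps a countable subset of $\omega_2$ into $T_p$.

\noindent Put $r\le p$ if $\alpha_r\ge\alpha_p$, $T_p=\{t\cap\alpha_p:t\in T_r\}$, $\dom b_r\supseteq\dom b_p$, and $b_r(\xi)\cap\alpha_p=b_p(\xi)$ for all $\xi\in\dom b_p$. In this case $T_p\subseteq T_r$, because $T_r$ is closed under initial segments.

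A condition $p$ can be extended to any height $\beta>\alpha_p$. To do so, add the singletons below $\beta$ to $T_p$ and close under splices; by (\ref{eq:splice}) no new trace on $\alpha_p$ appears. We can also add any new $\xi$ to $\dom b_p$, with any value in $T_p$.

Let $p_0\ge p_1\ge\cdots$ be a decreasing sequence. Put $\alpha=\sup_n\alpha_{p_n}$, and let $b(\xi)$ be the union of those $b_{p_n}(\xi)$ which are defined. Each $b(\xi)$ is discrete, as it is a union of discrete initial segments. Let $T$ be the closure under splices of $\bigcup_nT_{p_n}$ together with the range of $b$. By (\ref{eq:splice}), $(\alpha,T,b)$ is a lower bound for the sequence. We call it the \emph{canonical} lower bound. In particular $\PP$ is $\sigma$-closed.

By CH there are only $\aleph_1$ pairs $(\alpha_p,T_p)$. So by the $\Delta$-system lemma, and CH again, any $\aleph_2$ conditions include two with the same pair whose functions agree on their common domain. These two are compatible. Hence $\PP$ is $\aleph_2$-cc, and it preserves cardinals and CH.

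For $I\subseteq\omega_2$ let $\PP_I=\{p\in\PP:\dom b_p\subseteq I\}$, and let $p|I=(\alpha_p,T_p,b_p{\restriction}I)$. Two members of $\PP_I$ with a common extension $p$ also have the common extension $p|I$. If $r\in\PP_I$ extends $p|I$, then adding $b_p{\restriction}(\omega_2\setminus I)$ to $b_r$ gives a common extension of $r$ and $p$. So $\PP_I$ is a complete suborder of $\PP$, and we have the following.

\begin{lemma}\label{l:reduce}
If $p$ forces a $\Delta_0$ statement whose parameters are $\PP_I$-names, then so does $p|I$.
\end{lemma}
\begin{proof}
Otherwise, by absoluteness, some $r\le p|I$ in $\PP_I$ forces the negation. But $r$ is compatible with $p$.
\end{proof}

Let $G$ be $\PP$-generic over $V$, and put
\[ \T=\bigcup_{p\in G}T_p,\qquad B_\xi=\bigcup\{b_p(\xi):p\in G,\ \xi\in\dom b_p\}\quad(\xi<\omega_2). \]
Then $\T$ is a family of the kind considered in the previous subsection, and each $B_\xi$ is a branch. Moreover $\{t\cap\alpha:t\in\T\}$ is countable for each $\alpha<\omega_1$. For finite $F\subseteq\omega_2$ write $B_F=\bigcup_{\xi\in F}B_\xi$.

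The next result is the heart of the argument. We will cover the part of $a_\delta$ below $\delta$ by the choice of a canonical lower bound. The part above $\delta$ will be covered by redirecting branches on which the small poset does not depend.

\begin{theorem}\label{th:capture}
Let $S\in V$ be a stationary subset of $\omega_1$. In $V[G]$ let $\QQ$ be a proper poset of size at most $\aleph_1$. Then $\QQ$ forces that $\T$ captures $S$.
\end{theorem}
\begin{proof}
Suppose not. Restricting $\QQ$ below a condition, we obtain $\QQ$-names $\dot a_\gamma$, for $\gamma\in S$, and $\dot C_F$, for finite $F\subseteq\omega_2$, such that $\QQ$ forces
\begin{equation}\label{eq:bad}
\dot a_\gamma\in\T^*,\quad \dot C_F\text{ is a club},\quad\text{and}\quad
\dot a_\gamma\setminus\{\gamma\}\not\subseteq B_F\ \text{ whenever }\gamma\in S\cap\dot C_F.
\end{equation}
We may take $\QQ$ to be a preorder, $\le_\QQ$, on the set $\omega_1$. Define
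\[ R=\{(q,\gamma,a):q\Vdash\dot a_\gamma=a\},\qquad Z=\{(F,q,\eta):q\Vdash\eta\in\dot C_F\}. \]
Return to $V$. Fix $\PP$-names for all these objects, and a condition $p_0$ forcing everything said about them so far.

By CH, both $\le_\QQ$ and $R$ are subsets of ground model sets of size $\aleph_1$. As $\PP$ is $\aleph_2$-cc, we can take their names to be $\PP_I$-names for some $I\subseteq\omega_2$ of size at most $\aleph_1$. (No such claim is made for $Z$.)

Let $\theta$ be a sufficiently large regular cardinal. Choose a countable $M\prec H(\theta)$ containing $\PP$, $p_0$, $S$, $I$ and the names, such that $\delta=M\cap\omega_1$ is in $S$. Choose $p_0\ge p_1\ge\cdots$ in $M$ meeting every dense open subset of $\PP$ which lies in $M$. Let $p^*$ be the canonical lower bound. Then $\alpha_{p^*}=\delta$ and $\dom b_{p^*}=M\cap\omega_2$. Further,
\begin{equation}\label{eq:cover}
\text{each member of $T_{p^*}$ is covered by finitely many of the sets $b_{p^*}(\xi)$.}
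\end{equation}
Indeed, if $t\in T_{p_n}$ then $t\in M$, and the conditions $r$ with $t\subseteq b_r(\xi)$ for some $\xi$ are dense below $p_n$. So $t$ is contained in some $b_{p^*}(\xi)$. Since $s*_\gamma t\subseteq s\cup t$, statement (\ref{eq:cover}) follows from the definition of the canonical lower bound.

For finite $F\subseteq M\cap\omega_2$ and $\beta<\delta$ define, in $V$,
\[ D_{F,\beta}=\{q<\delta: p^*\Vdash(F,q,\eta)\in\dot Z\text{ for some $\eta$ with }\beta<\eta<\delta\}. \]
Let $\Phi(q,a)$ be the statement
\begin{center}
$(q,\delta,a)\in R$, and every $D_{F,\beta}$ is predense below $q$ in $(\omega_1,\le_\QQ)$.
\end{center}
This is a $\Delta_0$ statement about $\le_\QQ$, $R$ and ground model parameters.

We claim that $p^*$ forces $\Phi(q,a)$ to hold for some $q<\omega_1$ and $a\in\T^*$. Let $G'$ be generic with $p^*\in G'$. Then $M[G']\cap\omega_1=\delta$. For $F$ and $\beta$ as above, the set
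\[ \{q:(F,q,\eta)\in Z\text{ for some }\eta>\beta\} \]
is dense in $\QQ$ and belongs to $M[G']$. Its intersection with $M[G']$ is $D_{F,\beta}$. This is because, for $q<\delta$, elementarity gives a witness $\eta<\delta$, and $p^*$ decides the membership in $\dot Z$ of every triple from $M$. As $\QQ$ is proper, there is an $(M[G'],\QQ)$-generic condition $q$. We may assume that $q$ decides $\dot a_\delta$, with value $a$ say. Then $\Phi(q,a)$ holds, as claimed.

So we can fix $p\le p^*$, $q<\omega_1$ and $t_1,\dots,t_k\in T_p$ such that $p$ forces $\Phi(q,a)$, where $a=t_1\cup\dots\cup t_k$. The set $\omega_2\setminus I$ is infinite and belongs to $M$, so we can pick distinct $\xi_1,\dots,\xi_k\in(M\cap\omega_2)\setminus I$. Let $p'$ be the same as $p$ except that
\[ b_{p'}(\xi_j)=b_{p^*}(\xi_j)*_\delta t_j\qquad(j=1,\dots,k). \]
These values lie in $T_p$, so $p'$ is a condition. Nothing below $\delta$ has changed, so $p'\le p^*$. Also $p'|I=p|I$, and hence $p'$ forces $\Phi(q,a)$, by Lemma~\ref{l:reduce}.

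Each $t_j\cap\delta$ is in $T_{p^*}$. By (\ref{eq:cover}) there is a finite $F\subseteq M\cap\omega_2$, containing $\xi_1,\dots,\xi_k$, with $a\cap\delta\subseteq\bigcup_{\xi\in F}b_{p^*}(\xi)$. Then $p'$ forces $a\setminus\{\delta\}\subseteq B_F$.

Pass to an extension by a generic filter containing $p'$. As $\Phi(q,a)$ holds, $q$ forces $\dot a_\delta=a$. For every $\beta<\delta$ it also forces that the $\QQ$-generic filter meets $D_{F,\beta}$, and hence that $\dot C_F$ meets $(\beta,\delta)$. Thus $q$ forces $\delta\in S\cap\dot C_F$ and $\dot a_\delta\setminus\{\delta\}\subseteq B_F$. Since $p'\le p_0$, this contradicts (\ref{eq:bad}).
\end{proof}

\subsection{Adding Forcing Axioms}

We use the following standard facts \cite[Chapter III]{Shelah}. Assume CH, and consider a countable support iteration, of length $\omega_2$, of proper posets of size at most $\aleph_1$. The iteration is proper and $\aleph_2$-cc. Each of its proper initial segments has a dense subset of size at most $\aleph_1$. Each of its tails is proper in the corresponding intermediate model.

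\begin{corollary}\label{cor:indestructible}
Let $W$ be an extension of $V[G]$ by either

(1) a ccc poset, of any size, or

(2) a countable support iteration, of length $\omega_2$, of proper posets of size at most $\aleph_1$.

\noindent Then in $W$ the family $\T$ captures every stationary subset of $\omega_1$ from $V$.
\end{corollary}
\begin{proof}
Take such a set $S$, and a sequence $\langle a_\gamma:\gamma\in S\rangle\in W$ of members of $\T^*$. The sequence is coded by a subset of $\omega_1$. It suffices to find an intermediate model $W_0$ containing the sequence, such that $W_0$ extends $V[G]$ by a proper poset of size at most $\aleph_1$, and $W$ is a proper forcing extension of $W_0$. For then Theorem~\ref{th:capture} gives the required branches and stationary set in $W_0$, and that set stays stationary in $W$.

In case (1) we may assume the poset is a complete ccc Boolean algebra. The complete subalgebra generated by the $\aleph_1$ Boolean values which determine the sequence has size at most $\aleph_1^{\aleph_0}=\aleph_1$. It and its quotient are both ccc. In case (2) the $\aleph_2$-cc puts the sequence in the extension by a proper initial segment, and the facts above apply.
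\end{proof}

\begin{theorem}\label{th:main}
If ZFC is consistent, then each of

(1) $\MA+\mathfrak{c}=\lambda$, where $\lambda\ge\aleph_2$ is any regular cardinal of the ground model,

(2) $\MA+\mathrm{OCA}+\mathfrak{c}=\aleph_2$, and

(3) $\PFA(\omega_1)+\mathfrak{c}=\aleph_2$,

\noindent is consistent with the following statement. There are directed sets $P_A$ of size at most $\aleph_1$, for $A\subseteq\omega_1$, such that $P_{A'}\tq P_A$ if and only if $A\subseteq A'$.

In these models there are $2^{\aleph_1}$ pairwise Tukey incomparable directed sets of size $\aleph_1$. In particular, none of (1), (2) and (3) implies $(\bigstar)$.
\end{theorem}
\begin{proof}
Start with a model $V$ of GCH and $\diamondsuit(S^2_1)$, where $S^2_1$ is the set of ordinals below $\omega_2$ of cofinality $\omega_1$. Fix pairwise disjoint stationary sets $S_i\subseteq\omega_1$, for $i<\omega_1$, and force with $\PP$. Since $\PP$ is $\sigma$-closed, $\aleph_2$-cc and of size $\aleph_2$, both GCH and $\diamondsuit(S^2_1)$ hold in $V[G]$.

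Over such a model, (1) can be forced by a ccc poset \cite{ST}, and so can (2) \cite{Tod89, Vel}. Statement (3) can be forced by a countable support iteration, of length $\omega_2$, of proper posets of size at most $\aleph_1$ \cite[Chapter III]{Shelah}. In each of the resulting models $\T$ captures every $S_i$, by Corollary~\ref{cor:indestructible}. Now apply Theorem~\ref{th:embed} inside that model, so that $A$ ranges over all of its subsets of $\omega_1$. Finally, $\omega_1$ has $2^{\aleph_1}$ subsets which are pairwise incomparable under inclusion.
\end{proof}

\section{`Rejecting' Directed Sets by Forcing Axioms}

A subset of a directed set $P$ is \emph{countably bounded} if each of its countable subsets has an upper bound in $P$. We split the proof of $(\bigstar)$ into two parts. A ccc argument finds many countably bounded sets. A $\sigma$-closed argument then shows that countably many of them cover $P$. The second part is the one which fails in the models of Theorem~\ref{th:main}.

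\subsection{The ccc Part}\label{ssec:ccc}

We recall a consequence of Martin's Axiom along the lines of Corollary~\ref{cor:MA} appearing in \cite{Tod85}, and we claim no novelty for that corollary. The ultrafilter argument is in the spirit of Kunen's theorem on strong S-spaces \cite{Kunen}. We give a full proof because the ZFC form, Proposition~\ref{p:ccc}, is needed below.

Let $P$ be a directed set of size $\aleph_1$. Call a sequence $\vec x=\langle x_\nu:\nu<\omega_1\rangle$ in $P$ \emph{spread} if $\{\nu:x_\nu\le d\}$ is countable for every $d\in P$. Let $\QQ(\vec x)$ consist of all pairs $(u,F)$ where $u\subseteq\omega_1$ and $F\subseteq P$ are finite. The pair $(u',F')$ extends $(u,F)$ if $u'\supseteq u$, $F'\supseteq F$, and no $x_\nu$ with $\nu\in u'\setminus u$ lies below a member of $F$.

Suppose $\vec x$ is spread. Then a filter meeting the obvious $\aleph_1$ dense sets gives an unbounded $U\subseteq\omega_1$ such that $\{\nu\in U:x_\nu\le d\}$ is finite for each $d$. So, provided $\omega_1$ is preserved, $\{x_\nu:\nu\in U\}$ shows that $P$ does not have calibre $(\omega_1,\omega)$.

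\begin{proposition}\label{p:ccc}
Let $P$ be a directed set of size $\aleph_1$. Then either $\QQ(\vec x)$ is ccc for some spread sequence $\vec x$, or every uncountable subset of $P$ has an uncountable, countably bounded subset.
\end{proposition}
\begin{proof}
Assume the first alternative fails. We begin by showing that every $\omega_1$-sequence $\vec x$ in $P$ has the following property.
\begin{quote}
$(\dagger)$\quad There are pairwise disjoint sets $u_\xi\subseteq\omega_1$, all of the same finite size $n\ge1$, and elements $y_\xi\in P$, for $\xi<\omega_1$, such that whenever $\xi<\eta$ we have $x_\nu\le y_\eta$ for some $\nu\in u_\xi$.
\end{quote}
If $\vec x$ is not spread, use singletons and a constant sequence $\vec y$. Otherwise take an antichain $\{(v_\xi,F_\xi):\xi<\omega_1\}$ in $\QQ(\vec x)$. We may assume that the $v_\xi$ form a $\Delta$-system with root $v$, and that the sets $u_\xi=v_\xi\setminus v$ have a common size $n$. Here $n\ge1$, because conditions with the same first coordinate are compatible. As $\vec x$ is spread, we can thin out so that for $\xi<\eta$ no $x_\nu$ with $\nu\in u_\eta$ is below a member of $F_\xi$. By incompatibility, some $x_\nu$ with $\nu\in u_\xi$ must then be below a member of $F_\eta$. Taking $y_\eta$ to be an upper bound of $F_\eta$ gives $(\dagger)$.

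Now let $\vec x$ list an uncountable set $X\subseteq P$ without repetition, and take $u_\xi$, $n$ and $\vec y$ as in $(\dagger)$. Apply $(\dagger)$ a second time, to the sequence of bounds $\vec y$. This gives pairwise disjoint sets $w_\zeta$, of size $m$, and elements $z_\zeta$. Write $u_\xi(j)$ and $w_\zeta(s)$, for $j<n$ and $s<m$, for the members of these sets in increasing order.

Fix a uniform ultrafilter $\mathcal{U}$ on $\omega_1$. Given $\xi$, all but countably many $\zeta$ satisfy $\min w_\zeta>\xi$. Hence there is a function $f_\xi:m\to n$ such that
\[ Z_\xi=\{\zeta: x_{u_\xi(f_\xi(s))}\le y_{w_\zeta(s)}\text{ for all }s<m\} \]
is in $\mathcal{U}$. Choose an uncountable $\Xi\subseteq\omega_1$ on which $f_\xi$ has a constant value $f$.

Let $\alpha<\omega_1$. There is a nonempty countable $J\subseteq\omega_1$ such that the sets $Z_\xi\cap J$, for $\xi\in\Xi\cap\alpha$, have the finite intersection property. Extend these sets to an ultrafilter $\mathcal{V}$ on $J$, and take $\eta>\sup J$. For some $s=s_\alpha<m$, the set $\{\zeta\in J:y_{w_\zeta(s)}\le z_\eta\}$ is in $\mathcal{V}$. This set meets $Z_\xi$ for each $\xi\in\Xi\cap\alpha$. So $z_\eta$ is an upper bound of $\{x_{u_\xi(f(s))}:\xi\in\Xi\cap\alpha\}$.

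Finally pick $s$ which equals $s_\alpha$ for unboundedly many $\alpha$. Then $\{x_{u_\xi(f(s))}:\xi\in\Xi\}$ is an uncountable, countably bounded subset of $X$.
\end{proof}

\begin{corollary}[$\MA_{\aleph_1}$]\label{cor:MA}
Let $P$ be a directed set of size $\aleph_1$ with calibre $(\omega_1,\omega)$.

(1) Every uncountable subset of $P$ has an uncountable, countably bounded subset.

(2) For each countable $D\subseteq P$ there is a countable $L\subseteq P$ such that every bounded subset of $D$ has an upper bound in $L$.
\end{corollary}
\begin{proof}
The first alternative of Proposition~\ref{p:ccc} is ruled out by $\MA_{\aleph_1}$, and this gives (1).

Suppose (2) fails for $D$, and list $P$ as $\{d_\eta:\eta<\omega_1\}$. For each $\xi<\omega_1$ choose $x_\xi$ so that $\{d\in D:d\le x_\xi\}$ is not bounded by any $d_\eta$ with $\eta<\xi$. If $x_\xi=d_\eta$ then $\xi\le\eta$, so $\{x_\xi:\xi<\omega_1\}$ is uncountable. By (1) it has an uncountable, countably bounded subset $Y$. Let $D'$ be the set of members of $D$ which lie below some member of $Y$. Countably many members of $Y$ suffice to witness this, so $D'$ is bounded, say by $d_\eta$. Any $x_\xi\in Y$ with $\xi>\eta$ now gives a contradiction.
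\end{proof}

\subsection{The $\sigma$-Closed Part}

The forcing axiom for $\sigma$-closed $*$ ccc posets says that if $\mathbb{S}$ is $\sigma$-closed and forces $\dot\QQ$ to be ccc, then any $\aleph_1$ dense subsets of $\mathbb{S}*\dot\QQ$ are met by a filter. It implies $\MA_{\aleph_1}$.

\begin{theorem}\label{th:five}
The forcing axiom for $\sigma$-closed $*$ ccc posets implies $(\bigstar)$.
\end{theorem}
\begin{proof}
Let $P$ be a directed set of size at most $\aleph_1$. If its cofinality is countable, then it is Tukey equivalent to $1$ or $\omega$. If it does not have calibre $(\omega_1,\omega)$, then it is Tukey equivalent to $[\omega_1]^{<\omega}$. So assume that $P$ has this calibre and has cofinality $\aleph_1$. In particular $P\tq\omega_1$.

Suppose first that $P=\bigcup_nY_n$, with each $Y_n$ countably bounded. Fix an injection $e:P\to\omega_1$. Then $d\mapsto(\min\{n:d\in Y_n\},e(d))$ is a Tukey map into $\omega\times\omega_1$. If $P$ is countably directed then $e$ itself is a Tukey map, and $P=_T\omega_1$. If not, then $P\tq\omega$, and $P=_T\omega\times\omega_1$.

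It remains to obtain a contradiction when $P$ is not a countable union of countably bounded sets. Let $\mathbb{S}$ consist of the pairs $(c,\mathcal{Y})$, where $c\subseteq P$ is countable and $\mathcal{Y}$ is a countable family of countably bounded sets. The pair $(c',\mathcal{Y}')$ extends $(c,\mathcal{Y})$ if $c'\supseteq c$, $\mathcal{Y}'\supseteq\mathcal{Y}$ and $c'\setminus c$ misses $\bigcup\mathcal{Y}$. This poset is $\sigma$-closed. Let $X$ be the union of the first coordinates of the conditions in the generic filter. Since $P\setminus\bigcup\mathcal{Y}$ is always uncountable, $X$ is uncountable. By density, $X$ has countable intersection with every countably bounded set from the ground model.

We claim that every countably bounded set in the extension is contained in one from the ground model. Suppose $r_0$ forces that $\dot Y$ is a counterexample. For $r\le r_0$ let
\[ Y_r=\{d\in P:\text{some extension of $r$ forces }d\in\dot Y\}. \]
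As $r$ forces $\dot Y\subseteq Y_r$, the set $Y_r$ is not countably bounded.

Take a countable $M\prec H(\theta)$ containing $P$, $\mathbb{S}$, $r_0$ and $\dot Y$. Let $L=\{l_n:n<\omega\}$ be given by Corollary~\ref{cor:MA}(2) for $D=P\cap M$. Suppose $r_n\in M$ has been chosen, with $r_n\le r_0$. By elementarity $Y_{r_n}$ has a countable unbounded subset which belongs to $M$, and so is contained in $D$. Pick $d_n$ in this subset with $d_n\not\le l_n$. Then pick $r_{n+1}\le r_n$ in $M$ which forces $d_n\in\dot Y$. By the choice of $L$, the set $\{d_n:n<\omega\}$ is unbounded. But a lower bound of the $r_n$ forces it to be a subset of $\dot Y$. This contradiction proves the claim.

So in the extension $X$ has no uncountable, countably bounded subset. By Proposition~\ref{p:ccc}, applied there, some ccc poset destroys the calibre of $P$. Let $\dot\QQ$ name such a poset. There is then an $\mathbb{S}*\dot\QQ$-name $\dot g$ for a map from $\omega_1$ to $P$ such that $\{\nu:\dot g(\nu)\le d\}$ is finite for every $d\in P$. Take a filter which decides each value $\dot g(\nu)$ and each of these $\aleph_1$ finite sets. It defines a map with the same property in the ground model. Hence $P$ does not have calibre $(\omega_1,\omega)$, which is the desired contradiction.
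\end{proof}

\subsection{Variations and Problems}\label{ssec:VP}

Our construction uses $\aleph_2$ branches, and something of the kind is unavoidable. Assume $\MA_{\aleph_1}$, and let $P$ be a counterexample to $(\bigstar)$. By the first part of the proof of Theorem~\ref{th:five}, the countably bounded subsets of $P$ generate a proper $\sigma$-ideal. If $\aleph_1$ sets generated this $\sigma$-ideal, then diagonalizing against them would give an uncountable set contradicting Corollary~\ref{cor:MA}(1). So at least $\aleph_2$ generators are needed. We do not know whether they must form a tree.

\begin{ques}
Does $(\bigstar)$ follow from $\MA_{\aleph_1}$ together with the non-existence of weak Kurepa trees?
\end{ques}

\begin{ques}
Is the number of cofinal types of size at most $\aleph_1$ always either five or infinite? Under $\MA_{\aleph_1}$, is it either five or $2^{\aleph_1}$?
\end{ques}

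\begin{ques}
Does ZFC prove that there are infinitely many cofinal types of size at most $\aleph_2$?
\end{ques}

\section{Examples and Applications}

In this section we work in any of the models of Theorem~\ref{th:main}, and $A$ and $A'$ are nonempty subsets of $\omega_1$.

The members of $P_A$ are countable and cover the uncountable set $E_A$, so $P_A$ has cofinality $\aleph_1$. By Lemma~\ref{l:disc} there is a set $\{\gamma_n:n<\omega\}\subseteq E_A$ contained in no member of $P_A$. Hence
\[ k_A(a)=\min\{n:\gamma_n\notin a\} \]
defines an order-preserving map of $P_A$ onto a cofinal subset of $\omega$. It follows that $P_A\tq\omega\times\omega_1$. When $A\ne\omega_1$, the directed sets $P_A$ and $P_{\omega_1\setminus A}$ are incomparable, so $P_A$ lies strictly between $\omega\times\omega_1$ and $[\omega_1]^{<\omega}$.

\subsection{Compact Spaces with a $P$-Base}

Following \cite{FG}, a space has a \emph{$P$-base} if each of its points has a neighborhood base $\{U_d:d\in P\}$ with $U_{d'}\subseteq U_d$ whenever $d\le d'$. The representation theorem of \cite{FG} controls the neighborhood filter of one point of a compact space. For the $P_A$ we can control all points at once.

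\begin{exam}
There are compact zero-dimensional spaces $K_A$, each with a point $\infty$, such that:

(1) $K_A\setminus\{\infty\}$ is locally metrizable;

(2) the neighborhood filter of $\infty$, and the directed set $\K(K_A\setminus\{\infty\})$ of compact subsets of its complement, are Tukey equivalent to $P_A$;

(3) $K_A$ has a $P_{A'}$-base if and only if $A\subseteq A'$.
\end{exam}
\begin{proof}
Let $K_A$ be the Stone space of the algebra of subsets of $E_A$ generated by $P_A$. For each set in this algebra, exactly one of the set and its complement is contained in a member of $P_A$. Let $\infty$ be the ultrafilter of those sets whose complement is so contained.

Any other ultrafilter contains some $a\in P_A$. As $\T$ has only countably many traces on $a$, the algebra is countable below $a$. So the clopen set determined by $a$ is metrizable, and (1) holds.

The sets $E_A\setminus a$, for $a\in P_A$, determine a base at $\infty$ which, under reverse inclusion, is order isomorphic to $P_A$. The compact subsets of $K_A\setminus\{\infty\}$ are the complements of the open neighborhoods of $\infty$. This gives (2).

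If $K_A$ has a $P_{A'}$-base, then $P_{A'}\tq P_A$ by (2), and so $A\subseteq A'$. Conversely, suppose $A\subseteq A'$. Then the sets $E_A\setminus a$, for $a\in P_{A'}$, determine a $P_{A'}$-base at $\infty$. Every other point has a decreasing base $\{U_n:n<\omega\}$, and there we use $\{U_{k_{A'}(a)}:a\in P_{A'}\}$.
\end{proof}

\subsection{Topological Groups}

\begin{exam}
There are $2^{\aleph_1}$ Abelian topological groups of character $\aleph_1$ whose neighborhood filters are pairwise Tukey incomparable. In particular, none of them is homeomorphic to a subspace of another.
\end{exam}
\begin{proof}
By \cite[Theorem~2.2(3)]{FG} and its proof, every directed set is Tukey equivalent to the neighborhood filter of the identity in some Abelian topological group. Apply this to the $P_A$, with $A$ ranging over $2^{\aleph_1}$ sets which are pairwise incomparable under inclusion. For the last claim, note that groups are homogeneous, and that the neighborhood filter of a point in a subspace is Tukey below its neighborhood filter in the whole space.
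\end{proof}

None of these groups is countably tight. Under $\MA_{\aleph_1}$, countable tightness rejects all but one of the types of cofinality $\aleph_1$.

\begin{proposition}[$\MA_{\aleph_1}$]
If $x$ is a point of character $\aleph_1$ in a countably tight space, then its neighborhood filter is Tukey equivalent to $[\omega_1]^{<\omega}$.
\end{proposition}
\begin{proof}
Let $P=\{U_\xi:\xi<\omega_1\}$ be a base at $x$, ordered by reverse inclusion. For each $\xi$ choose $V_\xi\in P$ which contains no $U_\eta$ with $\eta<\xi$. The $V_\xi$ form an uncountable set with no uncountable bounded subset.

Suppose $P$ has calibre $(\omega_1,\omega)$. By Corollary~\ref{cor:MA}(1), some uncountable family $Y$ of the $V_\xi$ is countably bounded. As $Y$ is unbounded, $x$ is in the closure of the complement of $\bigcap Y$. By countable tightness the same is true for some countable subfamily of $Y$. That subfamily is unbounded, which is a contradiction.
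\end{proof}

\end{document}
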